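\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=24mm]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\MA}{\operatorname{MA}}\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diam}{\operatorname{diam}}\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bfseries The sharp rate of many-point tropical relaxation\\[3pt] in every dimension}\par
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kalinin, Lupercio, Serrano, and Shkolnikov proved that the least tropical roof with corners at $N$ generic points of a convex planar domain, divided by $\sqrt N$, converges to a solution of the Monge--Amp\`ere equation. We extend their theorem to every dimension $d\ge2$ and find its optimal uniform rate. The roof, divided by $N^{1/d}$, lies within $CN^{-1/d}\sqrt{\log N}$ of the Aleksandrov solution for the empirical measure. The constant is explicit, and the points may approach the boundary. Examples in every convex domain show that the factor $\sqrt{\log N}$ cannot be reduced, even in the plane. We also prove an $O(N^{-1/d})$ curvature discrepancy, give a necessary and sufficient condition for convergence of nongeneric clouds, and determine the almost-sure limit for independent samples from an arbitrary law.
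\end{abstract}

\noindent\textbf{Contents}\par\smallskip
{\small\noindent\begin{tabular}{@{}l@{\qquad\qquad}l@{}}
1. The many-point limit and its rate & 4. Clouds with a logarithmic error\\
2. Lowering and the assignment of slopes & 5. Curvature and the limiting roof\\
3. Exchanging sums and integrals & 6. Random clouds
\end{tabular}}

\section{The many-point limit and its rate}\label{sec:1}

In this paper we determine how accurately tropical relaxation solves the Monge--Amp\`ere Dirichlet problem. Let $\Omega\subset\R^d$, $d\ge2$, be a nonempty bounded open convex set. For a finite nonnegative measure $\nu$ on $\Omega$, let $U_\nu$ be the continuous concave Aleksandrov solution of
\[
 \MA(U_\nu)=\nu\quad\text{in }\Omega,\qquad U_\nu|_{\partial\Omega}=0.
\]

By a \emph{tropical roof} we mean a concave $f\in C(\overline\Omega)$, zero on $\partial\Omega$, which near each point of $\Omega$ is a minimum of finitely many affine functions with gradients in $\Z^d$. A \emph{cloud} is a list $P=(p_1,\ldots,p_N)$ of points of $\Omega$, called marks; repetitions are allowed. Among the tropical roofs having a corner (a point of nondifferentiability) at each mark there is a least one, $F_P$. It is the output of the relaxation procedure of Kalinin and Shkolnikov~\cite{KS18,KS22}. Put $\nu_P=\sum_i\delta_{p_i}$ and $U_P=U_{\nu_P}$.

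The main theorem of Kalinin, Lupercio, Serrano, and Shkolnikov~\cite[Theorem~1.1]{KLSS} concerns $d=2$ and universally generic clouds in a fixed compact subset of $\Omega$. It states that $N^{-1/2}F_{P_N}\to U_\mu$ uniformly when $N^{-1}\nu_{P_N}\rightharpoonup\mu$, and it bounds the discrepancy of the curvature measures by $O(N^{-1/2})$. The convergence of the roofs is obtained by compactness and has no rate. We compare $F_P$ with $U_P$ directly. Both can have height of order $N^{1/d}$, and we show that their largest possible distance, for generic $P$, has order exactly $\sqrt{\log N}$.

\subsection*{The convergence theorems}
For $u\in C(\overline\Omega)$ and $y\in\R^d$, write
\[
 u^*(y)=\max_{x\in\overline\Omega}\bigl(u(x)+y\cdot x\bigr),\qquad h(y)=\max_{x\in\overline\Omega}y\cdot x.
\]
A point attaining the first maximum is a \emph{contact point} of $y$ for $u$. The plane $u^*(y)-y\cdot x$ supports the graph there. If $u$ vanishes on $\partial\Omega$, then $u^*\ge h$, with equality precisely when $y$ has a contact point on the boundary.

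\begin{definition}[Lattice solutions and regular clouds]\label{def:lattice}
A tropical roof $f$ is a \emph{lattice solution} for $P$ if there are distinct $m_1,\ldots,m_N\in\Z^d$ such that $p_i$ is a contact point of $m_i$ for $f$, and $f^*(m)=h(m)$ for every other $m\in\Z^d$. The \emph{rank} $\rk P$ is the largest length of a sublist of $P$ for which $F_P$ is a lattice solution. The cloud is \emph{regular} if $\rk P=N$.
\end{definition}

Such a sublist always exists (Theorem~\ref{thm:assignment}). Every cloud outside an explicit countable union of hyperplanes in $\Omega^N$ is regular, and so is every universally generic planar cloud of~\cite{KLSS} (Proposition~\ref{prop:generic}).

\begin{theorem}[The sharp error]\label{thm:sharp}
Let $\Omega\subset\R^d$ be contained in a ball of radius $R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every regular cloud of $N\ge1$ marks satisfies
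\[
 \|F_P-U_P\|_\infty\le R\bigl(2\sqrt{d\log N}+4d\bigr).
\]
\item There is $c_d>0$ with the following property. Let $B\Subset\Omega$ be an open ball of radius $\rho$. For every $N\ge N_0(\Omega,B)$ there is a nonempty open subset of $B^N$ in which every regular cloud satisfies
\[
 \|F_P-U_P\|_\infty\ge c_d\,\rho\sqrt{\log N}.
\]
\end{enumerate}
\end{theorem}

Since $\MA(au)=a^d\MA(u)$ for $a>0$, the normalized roof $N^{-1/d}F_P$ approximates the solution for the empirical measure $N^{-1}\nu_P$ with worst-case error of order $N^{-1/d}\sqrt{\log N}$. Confining the marks to a compact set, or imposing any further condition of full measure, does not improve this order.

\begin{theorem}[The many-point limit]\label{thm:limit}
Let $P_N$ be clouds of $N$ marks in $\Omega$, let $R$ be as above, and put $u_N=N^{-1/d}F_{P_N}$ and $\mu_N=N^{-1}\nu_{P_N}$.
\begin{enumerate}[label=\textup{(\roman*)}]
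\item If $P_N$ is regular and $\varphi$ is a Lipschitz function supported in $\Omega$ at distance at least $\delta>0$ from the boundary, then
\[
 \left|\int\varphi\,d\bigl(\MA(u_N)-\mu_N\bigr)\right|\le C_d\,\frac{R^d}{\delta^{d-1}}\,\frac{\operatorname{Lip}\varphi}{N^{1/d}}.
\]
\item Suppose that $\mu_N\rightharpoonup\mu$ vaguely in $\Omega$. If $\rk P_N/N\to1$, then $u_N\to U_\mu$ uniformly on $\overline\Omega$ and $\MA(u_N)\rightharpoonup\mu$ vaguely. Conversely, if $\mu(\Omega)=1$ and $u_N\to U_\mu$ uniformly, then $\rk P_N/N\to1$.
\end{enumerate}
\end{theorem}

For $d=2$, Theorem~\ref{thm:limit} contains~\cite[Theorem~1.1]{KLSS}, without the compact set of sources. The two parts of Theorem~\ref{thm:sharp} are proved in Sections~\ref{sec:3} and~\ref{sec:4}, and Theorem~\ref{thm:limit} in Section~\ref{sec:5}. Section~\ref{sec:6} finds the limit for independent samples from any probability law.

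\subsection*{Where the logarithm comes from}
The function $U_P$ gives each mark a set of supporting slopes of volume one. A lattice solution gives each mark one integral supporting slope. The two therefore solve the same allocation problem, for Lebesgue measure and for counting measure in slope space. Section~\ref{sec:2} shows that minimality produces this structure in $F_P$.

To compare the two problems, we test both allocations against an exponential of the difference of the solutions. A sum over $\Z^d$ can be exchanged for an integral, in either direction, at the price of adding a quadratic function to one solution. The exchange is an inequality on the line, applied once in each coordinate. At scale $K$ the quadratic costs $KR^2$, and passing from an exponential sum to its largest term costs $K^{-1}\log N$. Balancing them gives $R\sqrt{\log N}$.

For the lower bound, we build a roof whose cells in slope space are dyadic frusta. We assign lattice points so that each frustum receives fewer than its volume. The resulting errors accumulate along a random walk on the marks, which runs for about $\log N$ steps while moving a distance of only $\sqrt{\log N}$. The proof replaces the walk by a quadratic barrier.

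\subsection*{Earlier work}
The closest result is~\cite{KLSS}, whose curvature count uses the planar formulas of Euler and Pick. Lupercio and Shkolnikov~\cite{LS26} discuss the limit heuristically and predict the scale $N^{1/d}$. Kalinin and Shkolnikov~\cite{KS22} develop relaxation in $\R^d$, partly in preparation for a higher-dimensional many-point theorem. The lowering step in our Theorem~\ref{thm:assignment} is adapted from~\cite[Lemma~3.3]{KLSS}. The planar count of one bounded cell per generic mark, with its associated tree, is due to Kalinin and Prieto~\cite{KP23}; see also~\cite[Section~3]{KLSS}. The connection between tropical interpolation, trees, and optimal assignment goes back to~\cite{SZ93,RST05}.

Berman~\cite{Ber13} obtains real Monge--Amp\`ere equations from permanents indexed by lattice points. Error estimates for discretized optimal transport appear in~\cite{Ber21,LN20}, and the nonuniqueness of discrete potentials is quantified in~\cite{For26}. Our exchange inequality uses the Moreau envelope, and its mechanism resembles the $L^1$ stability of Hamilton--Jacobi equations studied by Lin and Tadmor~\cite{LT01}. Section~\ref{sec:6} uses the subadditivity and boundary cap of~\cite[Section~2]{KLSS}.

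\subsection*{Notation and conventions}
Vague convergence is tested against $C_c(\Omega)$, and $e_1,\ldots,e_d$ is the standard basis. All problems are invariant under translation, and under the dilation
\begin{equation}\label{eq:dilation}
 (\Omega,P,u)\longmapsto\bigl(K\Omega,KP,Ku(\cdot/K)\bigr),\qquad K>0,
\end{equation}
which leaves slopes and curvature masses unchanged.

For concave $u\in C(\overline\Omega)$, almost every $y$ has a unique contact point, and $\MA(u)(E)$ is the volume of the set of $y$ having a contact point in $E\subset\Omega$. We use the following standard facts; see~\cite[Chapter~2]{Fig17}.
\begin{enumerate}[label=(M\arabic*)]
\item For every finite $\nu$, the solution $U_\nu$ exists and is unique.
\item If $\nu_j\rightharpoonup\nu$ vaguely, with bounded total masses, then $U_{\nu_j}\to U_\nu$ uniformly.
\item Uniform convergence of concave functions implies vague convergence of their measures $\MA$.
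\end{enumerate}
We record two consequences of the definition. If $\Omega$ lies in a ball of radius $R$, every $y$ with $|y|<\|U_\nu\|_\infty/(2R)$ has only interior contact points. This ball of slopes contains a cube of side $\|U_\nu\|_\infty/(R\sqrt d)$, so
\begin{equation}\label{eq:height}
 \|U_\nu\|_\infty\le R\sqrt d\,\nu(\Omega)^{1/d}.
\end{equation}
Also, almost every $y$ has its contact point for $U_P$ at a mark or on $\partial\Omega$. By continuity,
\begin{equation}\label{eq:hull}
 U_P^*(y)=\max\Bigl\{h(y),\ \max_i\bigl(U_P(p_i)+y\cdot p_i\bigr)\Bigr\}\qquad(y\in\R^d).
\end{equation}

\section{Lowering and the assignment of slopes}\label{sec:2}

We first show that the least roof is a lattice solution for part of its cloud, and generically for all of it. We then show that a cloud determines its lattice solution up to a bounded error.

Every tropical roof is nonnegative and satisfies
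\begin{equation}\label{eq:canonical}
 f(x)=\min_{m\in\Z^d}\bigl(f^*(m)-m\cdot x\bigr)\qquad(x\in\Omega).
\end{equation}
It has a corner at $x$ exactly when this minimum is attained at least twice. For $c:\Z^d\to\R\cup\{+\infty\}$ with $c\ge h$, put $f_c(x)=\inf_m(c_m-m\cdot x)$. The following existence statements are known~\cite{KS18,KS22}; we include their short proofs.

\begin{lemma}[Roofs from coefficients]\label{lem:roofs}
If $c=h$ outside a finite set, or if $f_c$ lies below a tropical roof, then $f_c$ is a tropical roof. For every cloud $P$, the least roof $F_P$ exists.
\end{lemma}
\begin{proof}
The inequality
\begin{equation}\label{eq:coercive}
 h(y)-y\cdot x\ge|y|\dist(x,\partial\Omega)
\end{equation}
shows that the infimum defining $f_c$ is locally finite in $\Omega$. The function $f_c$ is concave, nonnegative, and upper semicontinuous on $\overline\Omega$. It is therefore a tropical roof as soon as it vanishes on the boundary, which is clear in the second case. In the first case, let $n$ be an outer unit normal at $z\in\partial\Omega$. By Dirichlet's approximation theorem, infinitely many $m\in\Z^d$ lie within $\varepsilon$ of the ray $\R_+n$. They satisfy $h(m)-m\cdot z\le\varepsilon\diam\Omega$. Hence $f_c(z)=0$.

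In particular $D(x)=\inf_{m\ne0}(h(m)-m\cdot x)$ is a tropical roof, positive in $\Omega$. A sum of roofs keeps the corners of its summands, so $\sum_i\min\{D,D(p_i)\}$ has a corner at every mark. Let $c_m$ be the infimum of $f^*(m)$ over all roofs $f$ with these corners. By \eqref{eq:canonical}, $f_c$ is their pointwise infimum, and it is a tropical roof by the first assertion. Suppose that a single $m$ attains the minimum defining $f_c(p_i)$. Choose a competitor $f$ with $f^*(m)$ sufficiently close to $c_m$. Since $f^*\ge c$ on $\Z^d$, the same $m$ is the only minimizer in \eqref{eq:canonical} at $p_i$, a contradiction.
\end{proof}

\begin{theorem}[One mark for each raised plane]\label{thm:assignment}
For any cloud $P$, the set $S=\{m\in\Z^d:F_P^*(m)>h(m)\}$ admits an injection $\tau:S\to\{1,\ldots,N\}$ such that $p_{\tau(m)}$ is a contact point of $m$. Thus $F_P$ is a lattice solution for a sublist of length $|S|$, and $P$ is regular if $|S|\ge N$.
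\end{theorem}
\begin{proof}
Put $c_m=F_P^*(m)$, and let $A_i$ be the set of $m\in\Z^d$ having $p_i$ as a contact point. Then $|A_i|\ge2$. We claim that each nonempty finite $T\subset S$ meets some $A_i$ in exactly one element.

Otherwise, subtract a small $\varepsilon>0$ from $c_m$ for $m\in T$, obtaining $c'\ge h$. The function $f_{c'}\le F_P$ is a tropical roof. If $|A_i\cap T|\ge2$, the planes indexed by $A_i\cap T$ attain the new minimum at $p_i$. If $A_i\cap T$ is empty, those indexed by $A_i$ still attain it, provided $\varepsilon$ is small. So every corner survives. But $f_{c'}^*(m)<c_m$ for $m\in T$, so $f_{c'}\ne F_P$. This contradicts minimality and proves the claim.

Given $T$, choose $i$ with $A_i\cap T=\{m\}$, set $\tau(m)=i$, and continue with $T\setminus\{m\}$. The index $i$ is never chosen again, since $A_i$ misses the remaining set. Every finite subset of $S$ thus has an injection of the required kind. Hence $|S|\le N$, and we may take $T=S$.
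\end{proof}

\begin{proposition}[Generic clouds are regular]\label{prop:generic}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A cloud is regular unless it satisfies a relation
\begin{equation}\label{eq:relation}
 \sum_{i=1}^Nk_i\cdot p_i=h(m)-h(m'),\qquad k_i,m,m'\in\Z^d,\quad\text{not all $k_i$ zero}.
\end{equation}
\item For $d=2$, every universally generic cloud in the sense of~\cite{KLSS} is regular.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) With the preceding notation, choose distinct $a_i,b_i\in A_i$. Then
\[
 (a_i-b_i)\cdot p_i=c_{a_i}-c_{b_i}.
\]
Identify all of $\Z^d\setminus S$ to one vertex $\infty$, and join $a_i$ to $b_i$ for each $i$. This gives a multigraph with $N$ edges on $S\cup\{\infty\}$. If $|S|<N$, it contains a simple cycle, possibly a loop or a double edge. Add the displayed equations around the cycle, with signs given by an orientation. The coefficients at vertices of $S$ cancel. What remains on the right is zero, or $h(m)-h(m')$ if the cycle visits $\infty$. This is a relation \eqref{eq:relation}.

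(ii) A universally generic cloud is strongly generic on each polygon of an increasing exhaustion $(\Delta_j)$ of $\Omega$ with $P\subset\Delta_1^\circ$. By~\cite[Lemma~3.3 and Theorem~3.5]{KLSS}, the least roof $F_j$ on $\Delta_j$ has $N$ bounded cells, whose planes are strictly positive on $\Delta_j$. Theorem~\ref{thm:assignment} makes $F_j$ a lattice solution for $P$ on $\Delta_j^\circ$. By~\cite[Proposition~5.5]{KLSS}, $F_j$ increases to $F_P$ locally uniformly.

The slopes assigned to the marks are bounded, by \eqref{eq:coercive} on $\Delta_j^\circ$. Along a subsequence they equal a fixed list $m_1,\ldots,m_N$. For $x\in\Delta_j$ we then have $F_j(x)+m_i\cdot x\le F_j(p_i)+m_i\cdot p_i$, and $F_j(x)+m\cdot x\le h(m)$ for every other $m\in\Z^2$. Both inequalities pass to the limit.
\end{proof}

The next lemma will allow us to recognize $F_P$, up to a bounded error, from an explicit construction.

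\begin{lemma}[Two lattice solutions]\label{lem:two}
Any two lattice solutions $f,g$ for the same cloud satisfy $\|f-g\|_\infty\le\diam\Omega$.
\end{lemma}
\begin{proof}
Let $(m_i)$ and $(n_i)$ be the slopes assigned by $f$ and $g$, and put $w=f^*-g^*$ on $\Z^d$. Then
\[
 w(m_i)\le f(p_i)-g(p_i)\le w(n_i).
\]
On the other hand, $w\le0$ outside $\{m_i\}$ and $w\ge0$ outside $\{n_i\}$. Cancelling common terms gives $\sum_iw(m_i)\ge\sum_iw(n_i)$. All the displayed inequalities are therefore equalities, and $w=0$ outside $\{m_i\}$. It follows that every $m\in\Z^d$ has a contact point $x_m$ common to $f$ and $g$: it is $p_i$ for $m=m_i$, and a boundary point otherwise.

The increments of both $f^*$ and $g^*$ from $m$ to $m+e_1$ lie between $x_m\cdot e_1$ and $x_{m+e_1}\cdot e_1$. Hence $|w(m+e_1)-w(m)|\le(x_{m+e_1}-x_m)\cdot e_1$. Sum along a lattice ray, on which $w$ eventually vanishes. This gives $|w|\le\diam\Omega$, and \eqref{eq:canonical} finishes the proof.
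\end{proof}

\section{Exchanging sums and integrals}\label{sec:3}

We now compare a lattice solution with $U_P$. The main step is a pair of inequalities between a sum over integral slopes and an integral over real slopes. They hold for arbitrary continuous functions, which allows us to treat one coordinate at a time. For $s\in\R$, put
\[
 E_s(t)=\begin{cases}e^t,&t>s,\\0,&t\le s.\end{cases}
\]

\begin{lemma}[The exchange on a line]\label{lem:line}
Let $a,u,\theta$ be continuous real functions on a compact space $X$, and put $v=u+\theta-a^2/2$. For each $t\in\R$, let $\xi(t)\in X$ maximize $u+ta$, and let $\eta(t)\in X$ maximize $v+ta$. Assume that $\theta\circ\xi$ and $\theta\circ\eta$ are Borel. Then, for every $s$,
\begin{align}
 \sum_{m\in\Z}E_{s+1}\bigl(\theta(\xi(m))\bigr)&\le\int_\R E_s\bigl(\theta(\eta(y))\bigr)\,dy,\label{eq:lineA}\\
 \int_\R E_{s+1}\bigl(\theta(\xi(t))\bigr)\,dt&\le\sum_{m\in\Z}E_s\bigl(\theta(\eta(m))\bigr).\label{eq:lineB}
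\end{align}
\end{lemma}
\begin{proof}
\emph{A pointwise comparison.} The function $\phi(t)=\max_X(u+ta)$ is convex, and $b_t=a(\xi(t))$ is a subgradient at $t$. Its Moreau envelope
\[
 G(y)=\min_t\bigl(\phi(t)+\tfrac12(y-t)^2\bigr)
\]
is convex and differentiable, with $1$-Lipschitz derivative. At $y_t=t+b_t$ the minimum is attained at $t$, so $G(y_t)=\phi(t)+b_t^2/2$ and $G'(y_t)=b_t$. Since $(y-t)a-a^2/2\le(y-t)^2/2$, we also have $u-a^2/2+ya\le G(y)$ on $X$. Therefore
\begin{align*}
 \theta(\eta(y))+G(y)&\ge(v+ya)(\eta(y))\ge(v+ya)(\xi(t))\\
 &=\theta(\xi(t))+G(y_t)+G'(y_t)(y-y_t).
\end{align*}
With $\beta(y,z)=G(y)-G(z)-G'(z)(y-z)$, this reads
\begin{equation}\label{eq:pointwise}
 \theta(\eta(y))\ge\theta(\xi(t))-\beta(y,y_t).
\end{equation}
The properties of $G$ give
\begin{equation}\label{eq:bregman}
 0\le\beta(y,z)\le\min\bigl\{\tfrac12|y-z|^2,\ |y-z|\,|G'(y)-G'(z)|\bigr\}.
\end{equation}

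\emph{From the sum to the integral.} Fix $m\in\Z$ and put $\delta=\min\{1,b_{m+1}-b_m\}\in[0,1]$. The interval $[y_m,y_{m+1}]$ has length at least $1+\delta$. Give each endpoint $z$ the adjacent subinterval $J$ of length $(1+\delta)/2$. On $J$ we have $\beta(y,z)\le\delta|y-z|\le1$: use the second bound in \eqref{eq:bregman} if $\delta<1$, and the first if $\delta=1$. The mean of $\beta(\cdot,z)$ over $J$ is at most $\delta/2$. By Jensen's inequality,
\[
 \int_Je^{-\beta(y,z)}\,dy\ge\tfrac12(1+\delta)e^{-\delta/2}\ge\tfrac12.
\]
Each $y_m$ receives one subinterval on either side. Their union $J_m$ satisfies $\beta(\cdot,y_m)\le1$ on $J_m$ and $\int_{J_m}e^{-\beta(y,y_m)}\,dy\ge1$. By \eqref{eq:pointwise},
\[
 E_{s+1}(\theta(\xi(m)))\le\int_{J_m}E_s(\theta(\eta(y)))\,dy.
\]
The $J_m$ have disjoint interiors, so summation gives \eqref{eq:lineA}.

\emph{From the integral to the sum.} The sets $Z_m=\{t:m-\frac12\le y_t<m+\frac12\}$ partition $\R$. This time put $\delta=G'(m+\frac12)-G'(m-\frac12)\in[0,1]$. We have $t=y_t-G'(y_t)$, and $y\mapsto y-G'(y)$ is nondecreasing. Hence $Z_m$ has length at most $1-\delta$. For $t\in Z_m$, \eqref{eq:bregman} gives $\beta(m,y_t)\le\delta/2$. By \eqref{eq:pointwise},
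\[
 \int_{Z_m}E_{s+1}(\theta(\xi(t)))\,dt\le(1-\delta)e^{\delta/2}E_s(\theta(\eta(m)))\le E_s(\theta(\eta(m))).
\]
Summation gives \eqref{eq:lineB}.
\end{proof}

\begin{proposition}[The exchange in $\R^d$]\label{prop:exchange}
Let $u,v\in C(\overline\Omega)$, and put $\theta=(v-u+|x|^2/2)/d$. Choose contact points $\xi(y)$ for $u$ and $\eta(y)$ for $v$, with $\theta\circ\xi$ and $\theta\circ\eta$ Borel. Then
\begin{align}
 \sum_{m\in\Z^d}E_{s+d}\bigl(\theta(\xi(m))\bigr)&\le\int_{\R^d}E_s\bigl(\theta(\eta(y))\bigr)\,dy,\label{eq:A}\\
 \int_{\R^d}E_{s+d}\bigl(\theta(\xi(y))\bigr)\,dy&\le\sum_{m\in\Z^d}E_s\bigl(\theta(\eta(m))\bigr).\label{eq:B}
\end{align}
\end{proposition}
\begin{proof}
Put $v_j=u+j\theta-\frac12\sum_{i\le j}x_i^2$, so that $v_0=u$ and $v_d=v$. Let $\Theta_0=\theta\circ\xi$ and $\Theta_d=\theta\circ\eta$. For $0<j<d$, let $\Theta_j(y)$ be the largest value of $\theta$ at a contact point of $y$ for $v_j$. This function is upper semicontinuous, hence Borel.

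Let $\sigma_j$ be Lebesgue measure in the first $j$ coordinates times counting measure on $\Z^{d-j}$. Fix all coordinates of $y$ except the $j$th. Apply \eqref{eq:lineA} with $a=x_j$, and with $v_{j-1}+\sum_{i\ne j}y_ix_i$ in place of $u$. Integrating over the other coordinates gives
\[
 \int E_{s+d-j+1}(\Theta_{j-1})\,d\sigma_{j-1}\le\int E_{s+d-j}(\Theta_j)\,d\sigma_j.
\]
These $d$ inequalities combine to give \eqref{eq:A}. For \eqref{eq:B}, interchange Lebesgue and counting measure and use \eqref{eq:lineB}.
\end{proof}

The two sides of each inequality will become the same sum over the marks, taken at two thresholds. A slight change in the height of $U_P$ then makes the inequality strict enough to bound that sum.

\begin{theorem}[Lattice solutions are close to the Aleksandrov solution]\label{thm:upper}
If $\Omega$ lies in a ball of radius $R$, and $f$ is a lattice solution for a cloud $P$ of $N\ge1$ marks, then
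\[
 \|f-U_P\|_\infty\le R\bigl(2\sqrt{d\log N}+4d\bigr).
\]
\end{theorem}
\begin{proof}
Center the ball at the origin. Write $U=U_P$, and choose $\lambda\in(0,1)$ with $\lambda^d=N/(N+1)$. We apply Proposition~\ref{prop:exchange} to the two pairs
\[
 (u,v)=(f,\lambda U),\qquad(u,v)=(\lambda^{-1}U,f).
\]
For $f$, take $p_i$ as the contact point of $m_i$, and take boundary contact points for the other lattice slopes. In all remaining cases, choose a contact point with the largest value of $\theta$.

\emph{The estimate at the marks.} Take $s=R^2/(2d)$. On $\partial\Omega$ we have $\theta\le s$, so boundary contact points contribute nothing. Put $\Sigma_t=\sum_iE_t(\theta(p_i))$. For the first pair, \eqref{eq:A} and $\MA(\lambda U)=\lambda^d\nu_P$ give $\Sigma_{s+d}\le\lambda^d\Sigma_s$. For the second, \eqref{eq:B} gives $\lambda^{-d}\Sigma_{s+d}\le\Sigma_s$. In both cases,
\[
 \Sigma_{s+d}\le\frac N{N+1}\Sigma_s\le\frac N{N+1}\bigl(\Sigma_{s+d}+Ne^{s+d}\bigr).
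\]
Thus $\Sigma_{s+d}\le N^2e^{s+d}$, and $\theta(p_i)\le s+d+2\log N$ for every $i$. Consequently $v-u\le R^2/2+d^2+2d\log N$ at the marks. Apply this after the dilation \eqref{eq:dilation}, and optimize over $K$. At every mark we obtain
\begin{equation}\label{eq:T}
 v-u\le\min_{K>0}\Bigl(\frac{KR^2}2+\frac{d^2+2d\log N}K\Bigr)=R\sqrt{2d^2+4d\log N}=:T.
\end{equation}

\emph{The estimate on the domain.} For the first pair, \eqref{eq:T} and the formula \eqref{eq:hull} for $\lambda U$ give $(\lambda U)^*\le f^*+T$ on $\R^d$. By concave duality, $\lambda U\le f+T$.

For the second pair, \eqref{eq:T} and Definition~\ref{def:lattice} give $f^*\le u^*+T$ on $\Z^d$. Let $x\in\Omega$ be a contact point of $y$ for $u$, and choose $m\in\Z^d$ with $|m-y|\le\sqrt d/2$. Since $u^*$ is $R$-Lipschitz,
\[
 f(x)\le u^*(m)-m\cdot x+T\le u^*(y)-y\cdot x+R\sqrt d+T=\lambda^{-1}U(x)+R\sqrt d+T.
\]
Finally $1-\lambda\le\lambda^{-1}-1\le1/(dN)$. By \eqref{eq:height}, replacing $\lambda^{\pm1}U$ by $U$ costs at most $R$. Hence $\|f-U\|_\infty\le T+R\sqrt d+R$, which implies the stated bound.
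\end{proof}

Taking $f=F_P$ proves Theorem~\ref{thm:sharp}(i).

\section{Clouds with a logarithmic error}\label{sec:4}

We construct a cloud with repeated marks and an explicit lattice solution far from $U_P$. Lemma~\ref{lem:two} then transfers the error to the least roofs of nearby regular clouds.

Let $r$ be the largest integer with $2^{6d^2r^2}\le N$. Throughout this section $N$, and hence $r$, is sufficiently large in terms of $\Omega$ and $B$. After a translation and a dilation, assume that $B$ is the ball of radius $3r$ about the origin. Then $h(y)\ge3r|y|$, and $\diam\Omega$ is a fixed multiple of $r$.

\subsection*{Dyadic cells}
For $k\in\Z^d$, put
\[
 z(k)=k_d-\sum_{i<d}k_i,\qquad x(k)=\bigl(-2^{-k_1},\ldots,-2^{-k_{d-1}},z(k)\bigr).
\]
The marks will lie at the distinct sites $x(k)$ indexed by
\[
 I=\bigl\{k\in\Z^d:\ |k_i-2r^2|\le r^2\ \ (i<d),\quad|z(k)|\le r\bigr\}.
\]
For $k\in I$ we have $|x(k)|\le2r$ and $r^2-r\le k_d\le3dr^2$. Call $k\in I$ \emph{interior} if $|k_i-2r^2|<r^2$ for all $i<d$ and $|z(k)|\le r-d$. Then $k+\{-1,0,1\}^d\subset I$.

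For a constant $M$ to be chosen, define affine functions of the slope by
\[
 \Lambda_k(y)=M-2^{k_d+1}+y\cdot x(k).
\]
When $k$ is fixed, write $Y=2^{k_d}$ and $w_i=2^{-k_i}y_i$ for $i<d$. Direct substitution gives, for $t\in\Z^d$,
\begin{equation}\label{eq:separate}
 \Lambda_k(y)-\Lambda_{k+t}(y)=\sum_{i=1}^dg_i(t_i),
\end{equation}
where, for $n\in\Z$,
\[
 g_d(n)=2Y(2^n-1)-ny_d,\qquad g_i(n)=ny_d-(1-2^{-n})w_i\quad(i<d).
\]
Each $g_i$ vanishes at zero, and all are convex in $n$ when the $w_i$ are positive. Their neighboring values are
\begin{equation}\label{eq:neighbors}
 g_d(1)=2Y-y_d,\quad g_d(-1)=y_d-Y,\quad g_i(1)=y_d-\tfrac12w_i,\quad g_i(-1)=w_i-y_d.
\end{equation}
The half-open frusta
\[
 C_k=\{y:\ Y\le y_d<2Y,\quad y_d\le w_i<2y_d\ \ (i<d)\},\qquad k\in\Z^d,
\]
partition the open positive orthant. By \eqref{eq:separate} and convexity, $\Lambda_k$ is maximal among all $\Lambda_j$ on $\overline{C_k}$. Conversely, if $\Lambda_k(y)\ge\Lambda_{k\pm e_i}(y)$ for all $i$, then $y\in\overline{C_k}$.

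Put $\kappa=2^{d-1}-1$ and $a_k=2^{k_1+\cdots+k_{d-1}}$. For $k\in I$, counting by the last coordinate gives
\begin{equation}\label{eq:count}
 \#(C_k\cap\Z^d)=a_k\sum_{n=Y}^{2Y-1}n^{d-1}
 =a_k\Bigl(\frac{2^d-1}dY^d-\frac\kappa2Y^{d-1}+O_d(Y^{d-2})\Bigr).
\end{equation}
The first term is the volume of $C_k$. The second is the deficit that will accumulate.

\subsection*{The cloud and its lattice solution}
The function $\omega(m)=h(m)-\max_{k\in I}(m\cdot x(k)-2^{k_d+1})$ satisfies $\omega(m)\ge r|m|$. Let $m_1,\ldots,m_N$ be $N$ lattice points with the smallest values of $\omega$, and choose $M=\max_n\omega(m_n)$. Thus $\max_{k\in I}\Lambda_k\ge h$ at these points, and $\max_{k\in I}\Lambda_k\le h$ at all other lattice points. Since $N\le(2M/r+1)^d$, we have $M\ge2^{6dr^2}$. It follows that
\begin{equation}\label{eq:above}
 \Lambda_k(y)>h(y)+r^2\qquad\bigl(k\in I,\ \|y\|_\infty\le2^{5dr^2}\bigr).
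\end{equation}
This cube contains every $C_k$, $k\in I$, and the perturbed cell used below. In particular, all lattice points of these $C_k$ occur among the $m_n$.

For each $n$, choose $k\in I$ maximizing $\Lambda_k(m_n)$, and put $p_n=x(k)$. Whenever $m_n\in C_k$ for some $k\in I$, choose that $k$. Every site then occurs in the cloud $P=(p_n)$. If $k$ is interior and $m_n$ is assigned to $k$, then
\[
 m_n\in\overline{C_k}\subset\bigcup_{t\in\{0,1\}^d}C_{k+t}.
\]
All these indices lie in $I$, so our rule forces $m_n\in C_k$. Therefore
\begin{equation}\label{eq:multiplicity}
 \nu_P(\{x(k)\})=\#(C_k\cap\Z^d)\qquad\text{for interior }k.
\end{equation}

Put $c_m=\max\{h(m),\max_{k\in I}\Lambda_k(m)\}$ and $f=f_c$. By Lemma~\ref{lem:roofs}, $f$ is a tropical roof. For $k\in I$, every plane $c_m-m\cdot x$ has value at least $M-2^{k_d+1}$ at $x(k)$, with equality if $m$ is assigned to $k$. Hence
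\[
 f(x(k))=M-2^{k_d+1},
\]
and $p_n$ is a contact point of $m_n$. For the other lattice points, $h(m)\le f^*(m)\le c_m=h(m)$. So $f$ is a lattice solution for $P$.

\begin{proposition}[The deficits accumulate]\label{prop:lower}
For this cloud, $\|f-U_P\|_\infty\ge r^2/(320d)$.
\end{proposition}
\begin{proof}
Put $\gamma=1/(40d)$ and $\psi(k)=f(x(k))-U_P(x(k))$. Suppose that $|\psi|<\gamma r^2/8$ on $I$. We will find a site at which $U_P$ has too much curvature.

\emph{Choose the site.} The barrier
\[
 b(k)=z(k)^2+r^{-2}\sum_{i<d}(k_i-2r^2)^2
\]
vanishes at one point of $I$, and is at least $r^2/4$ at every noninterior point. A minimizer $k$ of $\psi+\gamma b$ on $I$ is therefore interior. Fix this $k$. Expanding the squares gives
\[
 b(k+t)-b(k)\le\sum_{i=1}^d\bigl(\ell_it_i+(d+1)t_i^2\bigr),
\]
where $\ell_d=2z(k)$ and $\ell_i=-2z(k)+2r^{-2}(k_i-2r^2)$ for $i<d$. Note that $\ell_i=O(r)$ for all $i$, and $\ell_i+\ell_d\le2$ for $i<d$. For $j=k+t\in I$, minimality of $k$ and \eqref{eq:separate} give
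\begin{equation}\label{eq:perturbed}
\begin{split}
 \bigl[U_P(x(k))+y\cdot x(k)\bigr]-\bigl[U_P(x(j))+y\cdot x(j)\bigr]
 &=\Lambda_k(y)-\Lambda_j(y)+\psi(j)-\psi(k)\\
 &\ge\sum_{i=1}^d\Bigl(g_i(t_i)-\gamma\bigl(\ell_it_i+(d+1)t_i^2\bigr)\Bigr).
\end{split}
\end{equation}

\emph{A frustum of supporting slopes.} Put $\alpha_i^\pm=\gamma(d+1\pm\ell_i)=O_d(r)$. Let $C'$ be the set of $y$ with $g_i(\pm1)\ge\alpha_i^\pm$ for all $i$ and both signs. By \eqref{eq:neighbors},
\[
 C'=\{y:\ Y+\alpha_d^-\le y_d\le2Y-\alpha_d^+,\quad y_d+\alpha_i^-\le w_i\le2y_d-2\alpha_i^+\ \ (i<d)\}.
\]
Recall that $Y\ge2^{r^2-r}$. On $C'$ we therefore have $w_i\ge Y/2$. The centered second difference at $n$ is $2^{-n-1}w_i$ for $g_i$, $i<d$, and $2^nY$ for $g_d$. At $n=\pm1$ these are at least $Y/8$. For $1\le n\le3dr^2$ and every $i$, convexity now yields
\[
 g_i(\pm n)\ge n\alpha_i^\pm+(n-1)\frac Y8\ge n\alpha_i^\pm+\gamma(d+1)n(n-1)
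 =\gamma\bigl(\pm\ell_in+(d+1)n^2\bigr).
\]
This range covers all differences of indices in $I$, so \eqref{eq:perturbed} is nonnegative on $C'$. By \eqref{eq:above}, also $U_P(x(k))+y\cdot x(k)=\Lambda_k(y)-\psi(k)>h(y)$ there. Formula \eqref{eq:hull} shows that $x(k)$ is a contact point for $U_P$ of every $y\in C'$. Hence
\begin{equation}\label{eq:toobig}
 |C'|\le\nu_P(\{x(k)\}).
\end{equation}

\emph{Its volume.} Integration in the last coordinate gives
\[
 |C'|=a_k\int_{Y+\alpha_d^-}^{2Y-\alpha_d^+}\prod_{i<d}\bigl(s-2\alpha_i^+-\alpha_i^-\bigr)\,ds
 =a_k\Bigl(\frac{2^d-1}dY^d-\Gamma Y^{d-1}+O_d(r^2Y^{d-2})\Bigr),
\]
where
\begin{align*}
 \Gamma&=(\kappa+1)\alpha_d^++\alpha_d^-+\frac\kappa{d-1}\sum_{i<d}\bigl(2\alpha_i^++\alpha_i^-\bigr)\\
 &=\gamma\Bigl((d+1)(4\kappa+2)+\frac\kappa{d-1}\sum_{i<d}(\ell_i+\ell_d)\Bigr)
 \le\gamma\kappa(6d+8)\le\frac\kappa4.
\end{align*}
The terms of size $r$ have cancelled. Since $r^2/Y\to0$, comparison with \eqref{eq:count} gives $|C'|>\#(C_k\cap\Z^d)$. This contradicts \eqref{eq:multiplicity} and \eqref{eq:toobig}.
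\end{proof}

\subsection*{Passage to regular clouds}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
We claim that every regular cloud $Q$ sufficiently near $P$ in $B^N$ satisfies
\begin{equation}\label{eq:near}
 \|F_Q-U_Q\|_\infty\ge\frac{r^2}{320d}-2\diam\Omega.
\end{equation}
Otherwise, take regular clouds $Q_j\to P$ violating it. The roofs $F_{Q_j}$ are uniformly bounded by Theorem~\ref{thm:upper} and \eqref{eq:height}. By \eqref{eq:coercive}, the slopes assigned to their marks are bounded as well. Pass to a subsequence on which these slopes are fixed and their $N$ coefficients $F_{Q_j}^*(m)$ converge. All other coefficients equal $h(m)$. Thus $F_{Q_j}$ converges uniformly to a tropical roof $g$, by Lemma~\ref{lem:roofs}, and the identities of Definition~\ref{def:lattice} pass to the limit. So $g$ is a lattice solution for $P$, and Lemma~\ref{lem:two} gives $\|g-f\|_\infty\le\diam\Omega$. Since $U_{Q_j}\to U_P$ by (M2), this contradicts Proposition~\ref{prop:lower}.

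Undo the dilation, which multiplies heights by $\rho/(3r)$. In the original domain, the right side of \eqref{eq:near} becomes $\rho r/(960d)-2\diam\Omega$. For large $N$ we have $r\ge\sqrt{\log N}/(3d)$. The theorem follows with $c_d=1/(3000d^2)$.
\end{proof}

\section{Curvature and the limiting roof}\label{sec:5}

The curvature estimate compares a lattice sum with an integral for a single roof. The convergence statement follows from Theorem~\ref{thm:upper} and stability.

For an arbitrary nonempty cloud, choose a sublist $P'$ of length $\rk P$ for which $F_P$ is a lattice solution. It is nonempty because $F_P\ne0$. Theorem~\ref{thm:upper} and \eqref{eq:height} give
\begin{equation}\label{eq:anycloud}
 \|F_P-U_{P'}\|_\infty\le R\bigl(2\sqrt{d\log N}+4d\bigr),\qquad\|F_P\|_\infty\le C_dRN^{1/d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
(i) Write $F=F_{P_N}$. Choose contact points $\xi(y)$ for $F$, with $\xi(m_i)=p_i$ and with $\xi(m)\in\partial\Omega$ at the other lattice points. Extend $\varphi$ by zero and put $Q_m=m+[-\frac12,\frac12]^d$. Then
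\begin{equation}\label{eq:quadrature}
 \int\varphi\,d\bigl(\MA(F)-\nu_{P_N}\bigr)=\sum_{m\in\Z^d}\int_{Q_m}\bigl(\varphi(\xi(y))-\varphi(\xi(m))\bigr)\,dy.
\end{equation}
If $\xi(y)\in\operatorname{supp}\varphi$, then \eqref{eq:coercive} gives $\delta|y|\le F^*(y)-y\cdot\xi(y)=F(\xi(y))$. Thus only indices with $\|m\|_\infty\le L+1$ contribute, where $L=\|F\|_\infty/\delta$.

Put $\omega_j(m)=F^*(m+de_j)+F^*(m-de_j)-2F^*(m)\ge0$. The convex function
\[
 y\longmapsto F^*(y)-F^*(m)-\xi(m)\cdot(y-m)
\]
is nonnegative, and is at most $\sum_j\omega_j(m)$ at the points $m\pm de_j$. The same bound holds on their convex hull, which contains $m+[-1,1]^d$. Its subgradients on $Q_m$ therefore satisfy
\[
 |\xi(y)-\xi(m)|\le2\sum_j\omega_j(m)\qquad(y\in Q_m).
\]
Along a lattice line in direction $e_j$, the sum of $\omega_j$ telescopes. It is at most $2Rd^2$, because the derivative of $F^*$ on that line varies by at most $2R$. In each direction, at most $(2L+3)^{d-1}$ lines contribute. So \eqref{eq:quadrature} has absolute value at most $4d^3R(2L+3)^{d-1}\operatorname{Lip}\varphi$. For $\varphi\ne0$ we have $\delta\le R$. Use the height bound in \eqref{eq:anycloud} and divide by $N$.

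(ii) Put $\mu_N'=N^{-1}\nu_{P_N'}\le\mu_N$. This measure has mass $\rk P_N/N$, and \eqref{eq:anycloud} gives $\|u_N-U_{\mu_N'}\|_\infty\to0$. If the mass tends to one, then $\mu_N'\rightharpoonup\mu$. By (M2), $u_N\to U_\mu$ uniformly, and (M3) gives convergence of the curvature measures. Conversely, suppose $u_N\to U_\mu$. Then $U_{\mu_N'}\to U_\mu$, and (M3) gives $\mu_N'\rightharpoonup\mu$. Lower semicontinuity of mass yields $\liminf\rk P_N/N\ge\mu(\Omega)=1$.
\end{proof}

\section{Random clouds}\label{sec:6}

For absolutely continuous laws in the plane, almost-sure convergence is~\cite[Theorem~6.2]{KLSS}. We now allow any law in any dimension. Call a hyperplane \emph{rational} if it has a nonzero integral normal; its position is arbitrary. One fold of a roof supplies corners along all of such a hyperplane, so the mass lying there disappears in the limit. No other mass is lost.

\begin{theorem}[Sampling from an arbitrary law]\label{thm:random}
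Let $X_1,X_2,\ldots$ be independent with Borel probability law $\mu$ on $\Omega$, and put $P_N=(X_1,\ldots,X_N)$. Let $Z$ be the union of the rational hyperplanes of positive $\mu$-measure, and let $\mu^\circ=\mu|_{\Omega\setminus Z}$. Almost surely,
\[
 N^{-1/d}F_{P_N}\longrightarrow U_{\mu^\circ}\quad\text{uniformly on }\overline\Omega.
\]
In particular, the limit is $U_\mu$ if and only if every rational hyperplane is $\mu$-null. In that case every $P_N$ is almost surely regular, and Theorems~\ref{thm:sharp}\textup{(i)} and~\ref{thm:limit}\textup{(i)} apply.
\end{theorem}
\begin{proof}
Parallel hyperplanes are disjoint, so $Z$ is a countable union $H_1\cup H_2\cup\cdots$. Let $Q_N$ be the sublist of samples outside $Z$. Consider a relation \eqref{eq:relation} among specified samples, with $k_i\ne0$. Given the other samples, it places $X_i$ in a rational hyperplane $H$, and $\mu(H\setminus Z)=0$. There are countably many relations, so almost surely every $Q_N$ is regular. The strong law, applied to a countable dense family of tests, gives $N^{-1}\nu_{Q_N}\rightharpoonup\mu^\circ$. Theorem~\ref{thm:upper} and (M2) then give $N^{-1/d}F_{Q_N}\to U_{\mu^\circ}$ uniformly.

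It remains to bound the effect of the samples in $Z$. Suppose a finite cloud lies in $H_j=\{x:n\cdot x=a\}$, with $n\in\Z^d$. Put $A_j=\max_{\overline\Omega}|n\cdot x-a|$. For a sufficiently large integer $\ell$, the roof
\[
 \min\{A_j-|n\cdot x-a|,\ \ell D(x)\}
\]
has a corner at each of its marks; here $D$ is the function from the proof of Lemma~\ref{lem:roofs}. The least roof of that cloud is therefore at most $A_j$.

Fix $J$, and let $n_{J,N}$ count the samples among the first $N$ that lie in $Z_J=Z\setminus(H_1\cup\cdots\cup H_J)$. A sum of roofs keeps the corners of its summands. Minimality and \eqref{eq:anycloud} give
\[
 0\le F_{P_N}-F_{Q_N}\le\sum_{j\le J}A_j+C_dR\,n_{J,N}^{1/d}.
\]
Almost surely, $n_{J,N}/N\to\mu(Z_J)$ for every $J$. Divide by $N^{1/d}$, let $N\to\infty$, and then let $J\to\infty$. Since $\mu(Z_J)\to0$, the two normalized roofs have the same limit.
\end{proof}

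\begin{thebibliography}{KLSS26}\small
\bibitem[Ber13]{Ber13} R.~J. Berman, \emph{Statistical mechanics of permanents, real Monge--Amp\`ere equations and optimal transport}, arXiv:1302.4045.
\bibitem[Ber21]{Ber21} R.~J. Berman, \emph{Convergence rates for discretized Monge--Amp\`ere equations and quantitative stability of optimal transport}, Found. Comput. Math. 21 (2021); arXiv:1803.00785.
\bibitem[Fig17]{Fig17} A. Figalli, \emph{The Monge--Amp\`ere equation and its applications}, European Mathematical Society, 2017.
\bibitem[For26]{For26} W. Ford, \emph{Quantitative uniqueness of Kantorovich potentials}, arXiv:2603.29595.
\bibitem[KLSS26]{KLSS} N. Kalinin, E. Lupercio, H. Serrano, and M. Shkolnikov, \emph{Many-point tropical relaxation and the Monge--Amp\`ere equation}, arXiv:2607.25878, version of 1 October 2026.
\bibitem[KP23]{KP23} N. Kalinin and Y. Prieto, \emph{Some statistics about tropical sandpile model}, arXiv:1906.02802.
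\bibitem[KS18]{KS18} N. Kalinin and M. Shkolnikov, \emph{Introduction to tropical series and wave dynamic on them}, Discrete Contin. Dyn. Syst. 38 (2018); arXiv:1706.03062.
\bibitem[KS22]{KS22} N. Kalinin and M. Shkolnikov, \emph{Shrinking dynamics on multidimensional tropical series}, arXiv:2201.07982, revised version.
\bibitem[LN20]{LN20} W. Li and R.~H. Nochetto, \emph{Quantitative stability and error estimates for optimal transport plans}, arXiv:2004.05299.
\bibitem[LS26]{LS26} E. Lupercio and M. Shkolnikov, \emph{Symmetry emergence in self-organized criticality}, arXiv:2608.13500.
\bibitem[LT01]{LT01} C.-T. Lin and E. Tadmor, \emph{$L^1$-stability and error estimates for approximate Hamilton--Jacobi solutions}, Numer. Math. 87 (2001), 701--735.
\bibitem[RST05]{RST05} J. Richter-Gebert, B. Sturmfels, and T. Theobald, \emph{First steps in tropical geometry}, Contemp. Math. 377 (2005), 289--317.
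\bibitem[SZ93]{SZ93} B. Sturmfels and A. Zelevinsky, \emph{Maximal minors and their leading terms}, Adv. Math. 98 (1993), 65--112.
\end{thebibliography}
\end{document}
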